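# A short proof of Shelah's black-box theorem on many non-embeddable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shelah's *Black Boxes* produces $2^\lambda$ pairwise non-embeddable models from trees with $\chi+1$ levels whenever $\lambda^\chi=\lambda$. We give a short, self-contained proof. It uses no stationary sets, clubs or elementary submodels, and it does not distinguish regular from singular $\lambda$. The idea is to rank each branch by the first small closed set that contains its range.

## 1. The theorem

We work in ZFC. In §§1–3, $\chi$ and $\lambda$ are infinite cardinals with $\lambda^\chi=\lambda$, so $\lambda\ge2^\chi>\chi$. Put $T={}^{<\chi}\lambda$. An *index tree* is a set $I$ with $T\subseteq I\subseteq T\cup{}^\chi\lambda$. The length of a sequence $r$ is $\lg r$. A *$\pm\varphi$-embedding* is a map between models that preserves $\varphi$ and $\neg\varphi$.

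Fix $\mu\le\lambda$. Let $\mathscr M_{\mu,\chi^+}(I)$ be the free algebra generated by $I$, with $\mu$ function symbols of each arity $<\chi^+$ [7, §2]. Its elements have the form $\sigma(\bar t)$, where $\sigma$ is a term and $\bar t$ is a sequence from $I$ of length $<\chi^+$. A term contains at most $\chi$ occurrences of symbols, so there are at most $\lambda^\chi=\lambda$ terms.

**Theorem 1** (Shelah [6, Theorem 2.3]). *Let $K$ be a class of models, and let $\varphi=\varphi(\bar x_j)_{j<\chi}$ be a formula, of any logic, in its vocabulary. Suppose that for every index tree $I$ we are given*

- *a model $M_I\in K$ of cardinality $\lambda$,*
- *a function $f_I:M_I\to\mathscr M_{\mu,\chi^+}(I)$, and*
- *tuples $\bar a^I_r$ from $M_I$, for $r\in T$, with $\lg\bar a^I_r=\lg\bar x_{\lg r}\le\chi$.*

*Assume the following.*

**(H1)** *For $\eta\in{}^\chi\lambda$, we have $M_I\models\varphi(\bar a^I_{\eta\restriction j})_{j<\chi}$ if and only if $\eta\in I$.*

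**(H2)** *Let $\bar b_j$ $(j<\chi)$ be tuples from $M_I$ with $\lg\bar b_j=\lg\bar x_j$ and $f_I(\bar b_j)=\bar\sigma_j(\bar t_j)$. Then the truth value of $M_I\models\varphi(\bar b_j)_{j<\chi}$ is determined, in a way not depending on $I$ or $f_I$, by $\langle\bar\sigma_j,\bar t_j:j<\chi\rangle$ and the truth values of the statements*
$$(\exists\nu\in I\cap{}^\chi\lambda)\ \bigwedge_{i<\chi}\ \nu\restriction\epsilon_i=\bar t_{\beta_i}(\gamma_i)\restriction\epsilon_i\qquad(\beta_i,\gamma_i,\epsilon_i<\chi).\tag{$*$}$$

*Then there are $2^\lambda$ models $M_I$, none of which is $\pm\varphi$-embeddable into another.*

In Shelah's notation the conclusion is $\dot I\dot E_{\pm\varphi}(\lambda,K)=2^\lambda$. No larger family exists, because $\varphi$ has at most $2^{\lambda^\chi}=2^\lambda$ interpretations on the set $\lambda$.

### Previous work

Shelah's *simple black box* [6, Lemma 1.5] predicts any $g:T\to\lambda$ along the branch defined by $\eta(j)=g(\eta\restriction j)$. It shows that no model of size $\lambda$ embeds all the $M_I$ [6, Theorem 1.1]. Theorem 1 is harder because the target models are themselves under construction. The decision at one branch depends on decisions at other branches, and these dependencies must not be circular.

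The only proof I know is Shelah's, in [6], which revises [5, Ch. III, §§4–5]. It obtains the necessary black box (Fact 2.7 and Conclusion 3.46 of [6]) in two cases.

- For regular $\lambda$, it splits a suitable stationary set into $\lambda$ pieces and uses a chain of elementary submodels to make a play of a game end in a prescribed piece (Lemma 3.12 and Claim 3.16).
- For singular $\lambda$, it uses a two-level system of stationary sets, on $\operatorname{cf}\lambda$ and on regular cardinals cofinal in $\lambda$ (Claim 3.17 and Lemma 3.18).

The expositions of the black box in [1, 2, 3] are designed for modules and concentrate on branches of length $\omega$.

### What is new

The theorem is Shelah's, and the contribution here is the proof. Lemma 2, whose proof takes three short paragraphs, replaces both cases above and the theory of stationary sets behind them. Theorem 1 then follows from one recursive definition. No result of [6] is used. In §4 the same argument gives black boxes when there are more than $\lambda$ branches, again for all cofinalities at once.

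Several ingredients are classical. Coding the guesses into the branch is Shelah's idea. So is arranging that guesses of equal rank carry the same label [6, 3.46]. Sorting by position in an enumeration comes from Ulam's matrix [8]. Defeating many counterexamples at once comes from Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$ [4, Ch. II, §7]. The rank is the one in the usual proof that every partial order has a well-founded cofinal subset.

## 2. The black box

**Lemma 2.** *Let $\Gamma$ be a nonempty set of size at most $\lambda$. Suppose each $x\in\Gamma$ is assigned a set $\operatorname{supp}x\subseteq\lambda$ of size at most $\chi$. Then there are a set $W\subseteq{}^\chi\lambda$, a map $\pi:\lambda\to\Gamma$ and an ordinal-valued function $\rho$ on $W$ with these properties.*

**(P)** *For every $g:T\to\Gamma$ there is $\eta\in W$ such that $\pi(\eta(j))=g(\eta\restriction j)$ for all $j<\chi$.*

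**(R)** *If $\eta,\nu\in W$, $\ \operatorname{ran}\nu\subseteq\bigcup_{j<\chi}\operatorname{supp}\pi(\eta(j))$ and $\nu(0)\ne\eta(0)$, then $\rho(\nu)<\rho(\eta)$.*

*Proof.* Since $\lambda^\chi=\lambda$, there is a surjection $\zeta\mapsto\langle\pi_i(\zeta):i<\chi\rangle$ from $\lambda$ onto ${}^\chi\Gamma$. Call $C\subseteq\lambda$ *closed* if $\operatorname{supp}\pi_i(\zeta)\subseteq C$ for all $\zeta\in C$ and $i<\chi$. Closing off in $\omega$ steps shows that every subset of $\lambda$ of size at most $\chi$ lies in a closed set of size at most $\chi$. List the nonempty closed sets of size at most $\chi$, in any order, as $\langle C_\alpha:\alpha<\alpha^*\rangle$. Write $C_\alpha=\{c_{\alpha,i}:i<\chi\}$, allowing repetitions. For $\eta\in{}^\chi\lambda$ and $i<\chi$, put
$$\rho(\eta)=\min\{\alpha:\operatorname{ran}\eta\subseteq C_\alpha\},\qquad W_i=\{\eta\in{}^\chi\lambda:\eta(0)=c_{\rho(\eta),i}\}.$$
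The sets $W_i$ cover ${}^\chi\lambda$, because $\eta(0)\in C_{\rho(\eta)}$.

*Every pair $(W_i,\pi_i)$ satisfies* (R). Let $\eta,\nu\in W_i$ be as in (R). The set $C_{\rho(\eta)}$ is closed and contains $\operatorname{ran}\eta$, so it contains $\operatorname{ran}\nu$. Hence $\rho(\nu)\le\rho(\eta)$. Equality would give $\nu(0)=c_{\rho(\eta),i}=\eta(0)$.

*Some pair $(W_i,\pi_i)$ satisfies* (P). Otherwise, choose a counterexample $g_i:T\to\Gamma$ for each $i<\chi$. Define $\eta\in{}^\chi\lambda$ recursively, using surjectivity to choose $\eta(j)$ so that
$$\pi_i(\eta(j))=g_i(\eta\restriction j)\quad\text{for all }i<\chi.$$
Then $\eta\in W_i$ for some $i$, contrary to the choice of $g_i$. ∎

## 3. Proof of Theorem 1

### Step 1. Restating (H2)

Let $\Sigma$ be the set of pairs $s=(\bar\sigma,\bar t)$, where $\bar\sigma$ is a sequence of terms, $\bar t$ is a sequence from $T\cup{}^\chi\lambda$, and both have length $<\chi^+$. Then $|\Sigma|\le\lambda$. Let $\operatorname{supp}s$ be the union of the ranges of the members of $\bar t$. This is a subset of $\lambda$ of size at most $\chi$.

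Say that $s$ *names* a tuple $\bar b$ of $M_I$ if $\bar t$ is from $I$ and $f_I(\bar b)=\bar\sigma(\bar t)$. Every tuple of length at most $\chi$ has a name.

Let $Z$ be the set of eventually zero members of ${}^\chi\lambda$. We claim that there is a single $\{0,1\}$-valued function $F$ with the following property. If $I\supseteq Z$, if $s_j$ names a tuple $\bar b_j$ of $M_I$ of length $\lg\bar x_j$ for each $j<\chi$, and if $u=\bigcup_{j<\chi}\operatorname{supp}s_j$, then
$$M_I\models\varphi(\bar b_j)_{j<\chi}\iff F\big(\langle s_j:j<\chi\rangle,\ I\cap{}^\chi u\big)=1.\tag{1}$$

By (H2), it suffices to check that the two arguments of $F$ decide each statement $(*)$.

- If the equations in $(*)$ have no solution in ${}^\chi\lambda$, then $(*)$ is false.
- If they have a solution and $\sup_i\epsilon_i<\chi$, then they have a solution in $Z$, so $(*)$ is true.
- If they have a solution and $\sup_i\epsilon_i=\chi$, then the solution is unique and lies in ${}^\chi u$. So $(*)$ holds exactly when this solution belongs to $I\cap{}^\chi u$.

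This proves the claim. Give $F$ the value $0$ on arguments that do not arise in this way.

### Step 2. The trees

Apply Lemma 2 to
$$\Gamma=\{(\xi,s,v):\xi<\lambda,\ s\in\Sigma,\ v\subseteq\operatorname{supp}s\},\qquad\operatorname{supp}(\xi,s,v)=\operatorname{supp}s.$$
This is allowed because $|\Gamma|\le\lambda\cdot2^\chi=\lambda$. We obtain $W,\pi,\rho$. Write $\pi(\zeta)=(h(\zeta),s(\zeta),v(\zeta))$, and for $\eta\in W$ put
$$\bar s_\eta=\langle s(\eta(j)):j<\chi\rangle,\qquad u_\eta=\bigcup_{j<\chi}\operatorname{supp}s(\eta(j)),\qquad v_\eta=\bigcup_{j<\chi}v(\eta(j)).$$

Define $X\subseteq W$ by recursion on $\rho$:
$$\eta\in X\iff F(\bar s_\eta,Y_\eta)=0,\tag{2}$$
where
$$Y_\eta={}^\chi u_\eta\cap\Big(Z\cup\big\{\nu\in X:\nu(0)\in v_\eta\setminus\{\eta(0)\}\big\}\Big).$$
The recursion is legitimate. To compute $Y_\eta$, we need to know whether $\nu\in X$ only for those $\nu\in W$ with $\operatorname{ran}\nu\subseteq u_\eta$ and $\nu(0)\ne\eta(0)$. By (R), all of these satisfy $\rho(\nu)<\rho(\eta)$.

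For $A\subseteq\lambda$, let
$$I_A=T\cup Z\cup\{\eta\in X:h(\eta(0))\in A\}.$$

### Step 3. Non-embeddability

We show that if $A\not\subseteq B$, then there is no $\pm\varphi$-embedding $e:M_{I_A}\to M_{I_B}$.

Suppose $e$ is one, and fix $\xi\in A\setminus B$. For $r\in T$, let $s_r$ name the tuple $e(\bar a_r^{I_A})$ of $M_{I_B}$, and put
$$g(r)=\big(\xi+\lg r,\ \ s_r,\ \ \{\zeta\in\operatorname{supp}s_r:h(\zeta)\in B\}\big)\in\Gamma.$$
Take $\eta\in W$ as in (P). Comparing the three coordinates gives
$$h(\eta(j))=\xi+j\ \ (j<\chi),\qquad\bar s_\eta=\langle s_{\eta\restriction j}:j<\chi\rangle,\qquad v_\eta=\{\zeta\in u_\eta:h(\zeta)\in B\}.$$

By the first equation, $\eta$ is injective, so $\eta\notin Z$. Also $h(\eta(0))=\xi\in A$. Hence $\eta\in I_A$ if and only if $\eta\in X$.

Since $h(\eta(0))=\xi\notin B$, the third equation gives $\eta(0)\notin v_\eta$. So for $\nu\in{}^\chi u_\eta$, the condition $\nu(0)\in v_\eta\setminus\{\eta(0)\}$ is equivalent to $h(\nu(0))\in B$. Hence $Y_\eta=I_B\cap{}^\chi u_\eta$.

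Therefore
$$\begin{aligned}
\eta\in X&\iff\eta\in I_A\\
&\iff M_{I_A}\models\varphi(\bar a^{I_A}_{\eta\restriction j})_{j<\chi}&&\text{by (H1)}\\
&\iff M_{I_B}\models\varphi\big(e(\bar a^{I_A}_{\eta\restriction j})\big)_{j<\chi}&&\text{by the choice of }e\\
&\iff F(\bar s_\eta,Y_\eta)=1&&\text{by (1)}\\
&\iff\eta\notin X&&\text{by (2)},
\end{aligned}$$
a contradiction.

Finally, $\lambda$ has $2^\lambda$ subsets none of which contains another: identify $\lambda$ with $\lambda\times2$ and take the graphs of the functions $\lambda\to2$. The corresponding models $M_{I_A}$ are as required. ∎

Steps 2 and 3 use only (H1) and (1). The free algebra may therefore be replaced by any set of at most $\lambda$ names, with supports of size at most $\chi$, for which (1) holds.

## 4. A complement: more than $\lambda$ branches

This section is not needed for Theorem 1. We drop the assumption $\lambda^\chi=\lambda$ and let the branches have a separate length $\theta$.

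**Proposition 3.** *Let $\theta,\chi,\lambda$ be infinite cardinals with $\chi^\theta=\chi$. Let $\Gamma$ be a nonempty set of size at most $\lambda^\theta$, whose members are assigned supports in $\lambda$ of size at most $\chi$. Then there is a sequence of pairs $(\eta_\alpha,p_\alpha)\in{}^\theta\lambda\times{}^\theta\Gamma$, with the $\eta_\alpha$ distinct, such that:*

**(a)** *for every $g:{}^{<\theta}\lambda\to\Gamma$ there is $\alpha$ with $p_\alpha(j)=g(\eta_\alpha\restriction j)$ for all $j<\theta$;*

**(b)** *if $\operatorname{ran}\eta_\alpha\subseteq\bigcup_{j<\theta}\operatorname{supp}p_\beta(j)$, then $\alpha<\beta+\chi$.*

*If $\lambda^\chi=\lambda^\theta$, then the conclusion of* (b) *can be strengthened to $\alpha\le\beta$.*

*Proof.* Let $\kappa=\chi$ if $\lambda^\chi=\lambda^\theta$, and let $\kappa=1$ otherwise. In both cases $|{}^\kappa\Gamma|\le\lambda^\theta$. As in [6, proof of 3.12], we spread each code over $\theta$ coordinates. Fix pairwise disjoint sets $D_j\subseteq\theta\setminus j$ $(j<\theta)$ of size $\theta$, and surjections $d_j:{}^{D_j}\lambda\to{}^\kappa\Gamma$. Put
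$$p^i_\eta(j)=d_j(\eta\restriction D_j)(i)\qquad(\eta\in{}^\theta\lambda,\ i<\kappa,\ j<\theta).$$
Given functions $g_i:{}^{<\theta}\lambda\to\Gamma$ $(i<\kappa)$, there is $\eta$ such that
$$p^i_\eta(j)=g_i(\eta\restriction j)\quad\text{for all }i<\kappa,\ j<\theta.\tag{3}$$
Indeed, let $\eta$ be $0$ outside $\bigcup_jD_j$, and choose $\eta\restriction D_j$ at stage $j$, when $\eta\restriction j$ is already determined.

Call $C\subseteq\lambda$ closed if $\operatorname{supp}p^i_\eta(j)\subseteq C$ for all $\eta\in{}^\theta C$, $i<\kappa$ and $j<\theta$. Since $\chi^\theta=\chi\ge\theta^+$, closing off in $\theta^+$ steps puts every set of size at most $\chi$ inside a closed set of size at most $\chi$. List these closed sets, and let $\rho(\eta)$ be the index of the first one containing $\operatorname{ran}\eta$. As in Lemma 2,
$$\operatorname{ran}\nu\subseteq\bigcup_{j<\theta}\operatorname{supp}p^i_\eta(j)\ \Longrightarrow\ \rho(\nu)\le\rho(\eta).\tag{4}$$
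Each fibre of $\rho$ has size at most $\chi^\theta=\chi$.

If $\kappa=1$, list all pairs $(\eta,p^0_\eta)$ in order of rank, giving each fibre order type at most $\chi$. Then (3) gives (a), and (4) gives (b).

If $\kappa=\chi$, cover ${}^\theta\lambda$ by sets $W_i$ $(i<\chi)$ on each of which $\rho$ is injective. For some $i$, the pairs $(\eta,p^i_\eta)$ with $\eta\in W_i$ satisfy (a). Otherwise, applying (3) to counterexamples $g_i$ would give a branch lying in no $W_i$. List these pairs in order of rank. Then (4) gives the strengthened form of (b). ∎

When $\Gamma$ is a set of small models, (a) and (b) are the prediction and ordering properties of the general black box. In [6] they are obtained separately for regular $\lambda$ (3.12, 3.20), for singular $\lambda$ of large cofinality (3.18, 3.21), and, using pcf scales, for singular $\lambda$ of small cofinality (3.41, 3.44). Those statements have further clauses, which place suprema in stationary sets and attach labels to them. Proposition 3 does not assert those clauses.
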